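\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}
\newtheorem{exam}[prop]{Example}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\os}{\overline{\sigma}}

\title[Lagrangian coverings]{Extremal contractions and Lagrangian
coverings of varieties of generalized Kummer type}
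\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a projective irreducible holomorphic symplectic manifold of
dimension $2n$, with symplectic form $\sigma$ and Beauville--Bogomolov form
$\left(,\right)$. A subvariety of $X$ is {\em Lagrangian} if it has
dimension $n$ and $\sigma$ vanishes on its smooth locus. Hassett and
Tschinkel \cite{HT} analyzed Lagrangian planes on deformations of
generalized Kummer fourfolds, with the aim of reading the geometry of
extremal contractions off the lattice $\rH^2(X,\bZ)$.

Planes are rigid, and most $X$ contain none. Two conjectures predict that
other Lagrangians always exist in abundance. O'Grady conjectured that $X$ is
covered by Lagrangian subvarieties (see \cite{VoiLef}). Voisin \cite{VoiTri}
proposed the stronger statement that $X$ is {\em surface decomposable}: there
should be surfaces $S_i$ with holomorphic two-forms $\sigma_i$, and
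generically finite surjective morphisms of smooth projective varieties
\begin{equation} \label{eqn:decomp}
X \stackrel{\phi}{\longleftarrow} \Gamma \stackrel{\psi}{\longrightarrow}
S_1\times \cdots \times S_n, \qquad
\phi^*\sigma=\psi^*(\sigma_1+\cdots+\sigma_n).
\end{equation}

We address these conjectures for varieties of {\em Kummer type}, i.e.,
deformations of the generalized Kummer varieties $K_n(A)$, $n\ge 2$.
The Hodge conjecture has recently been established for these
\cite{FFHodge,WW}, but it gives no control over whether cycles are
Lagrangian. The closest earlier results are the following:
\begin{enumerate}
\item Moduli spaces of sheaves on K3 surfaces are surface decomposable
\cite{OG,VoiK3,SYZ}. So is $K_n(A)$, being dominated by $A^n$.
\item Voisin \cite{VoiTri} decomposed most of the locally complete families
that have explicit projective models.
\item A sixfold of Kummer type has a finite quotient birational to a moduli
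space of sheaves on a K3 surface \cite{Flo}, hence is surface decomposable.
\end{enumerate}
Each of these rests on a concrete model for $X$ or for a quotient of $X$.
Our result applies in every dimension and assumes no such model:

\begin{theo} \label{theo:main}
Let $X$ be a projective variety of Kummer type and dimension $2n$. Suppose
that $\NS(X)$ contains a lattice of signature $(1,1)$ whose orthogonal
complement in $\rH^2(X,\bZ)$ has cyclic discriminant group, of order not
divisible by four. Then $X$ admits a decomposition \eqref{eqn:decomp} in
which $S_1,\ldots,S_n$ are K3 surfaces.
\end{theo}

For Picard number two, the hypothesis concerns the transcendental lattice; it
holds whenever that lattice has squarefree discriminant. Transporting
products of general ample curves in the $S_i$ through $\Gamma$, we obtain:

\begin{coro}
These varieties satisfy O'Grady's conjecture: they are covered by Lagrangian
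subvarieties.
\end{coro}

In each dimension, the theorem covers infinitely many families whose very
general members have no rational Lagrangian fibration and do not arise from
moduli of twisted sheaves on an abelian surface
(Section~\ref{sect:remarks}). It does not settle the conjectures for all
varieties of Kummer type. In particular, it says nothing about Picard number
one.

The proof takes place on an auxiliary variety $K$ of Kummer type and much
larger dimension, which carries two extremal contractions on suitable
birational models. Up to generically finite maps, the center of the first is
the product of $X$ with an abelian variety, and the center of the second is a
product of K3 surfaces and an abelian variety. Finding $K$ is a problem about
vectors of square two and four in a ternary lattice
(Proposition~\ref{prop:short}). We deform the exceptional loci out of moduli
spaces on abelian surfaces, and constrain their classes using Hodge theory
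(Theorem~\ref{theo:center}). Finally, we apply a high power of a hyperbolic
monodromy operator to the first locus. This forces it to meet the second in a
Lagrangian correspondence dominating $X$.

\section{Lagrangian correspondences}

A {\em symplectic manifold} will mean a connected compact K\"ahler manifold
with a holomorphic symplectic form. A {\em Lagrangian correspondence} from
$(M,\sigma)$ to $(M',\sigma')$ is a class in $\rH^*(M\times M',\bQ)$ that is
a linear combination of classes of subvarieties Lagrangian for
$\sigma-\sigma'$. We use two standard facts. Subvarieties of isotropic
subvarieties are isotropic. An effective cycle $Z$ is isotropic for a
holomorphic two-form $\eta$ if and only if $[Z]\cdot \eta=0$; for the `if'
part, integrate $\eta\overline{\eta}$ against a power of a K\"ahler form.

\begin{lemm} \label{lemm:compose}
Compositions of Lagrangian correspondences are Lagrangian correspondences.
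\end{lemm}
\begin{proof}
Let $Z\subset M\times M'$ and $Z'\subset M'\times M''$ be Lagrangian. The
composition comes from the homology of the image $I$ of $Z\times_{M'}Z'$ in
$M\times M''$, in real degree $\dim M+\dim M''$. Since $I$ is isotropic, its
complex dimension is at most half this number. Thus the class is a
combination of Lagrangian components of $I$.
\end{proof}

Our first source of correspondences is Huybrechts' limit of graphs, which
also underlies \cite[\S 2]{HT}.

\begin{lemm} \label{lemm:graph}
Let $K$ and $K'$ be marked irreducible holomorphic symplectic manifolds with
the same period, in the same component of the marked moduli space. Then the
identification $\rH^2(K)=\rH^2(K')$ extends to an isomorphism of cohomology
rings induced by a Lagrangian correspondence.
\end{lemm}
\begin{proof}
By the Torelli theorem \cite{Verb}, \cite[Thm.~2.2]{MarkSurvey}, the two
points are inseparable. Graphs of isomorphisms between nearby deformations
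converge to an effective cycle $Z\subset K\times K'$ \cite[4.3]{Huy}. It acts
by parallel transport, hence by a ring isomorphism. Therefore
$[Z]\cdot(\sigma-\sigma')=0$.
\end{proof}

In particular, every monodromy operator of $K$ fixing $\sigma$ is induced by
a Lagrangian correspondence. We will use that the monodromy group has finite
index in the orthogonal group of $\rH^2(K,\bZ)$ \cite{Verb}; for the two
deformation types we need, it is computed in \cite{MarkKum,Mon,MR}. The next
statement is close to Oguiso's computation of dynamical degrees \cite{Ogu}.

\begin{prop} \label{prop:limit}
Let $K$ be irreducible holomorphic symplectic of dimension $2m$, and
$L\subset \NS(K)$ an anisotropic lattice of signature $(1,1)$. Let $f_+$ and
$f_-$ span the isotropic lines of $L\otimes \bR$. There are a Lagrangian
correspondence $Z$ from $K$ to itself and a number $\mu>1$ such that, for
$k\le m$ and $\beta\in \rH^{4m-2k}(K,\bC)$,
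$$\lim_{r\ra\infty}\mu^{-kr}Z_*^r\beta=
C_k\Bigl(\int_K\beta f_-^k\Bigr)\, f_+^k(\sigma\os)^{m-k},
\qquad C_k\neq 0.$$
\end{prop}
\begin{proof}
The lattice $L$ has an isometry of infinite order. Some power, extended by
the identity on $L^{\perp}$, is a monodromy operator with
$f_{\pm}\mapsto\mu^{\pm 1}f_{\pm}$. Let $Z$ be the associated correspondence.

The Lie algebra $\mathfrak{so}(\rH^2(K))$ acts on $\rH^*(K)$ by derivations.
It lies in the Lie algebra generated by the Lefschetz operators and their
duals, and over $\bC$ it contains the operator acting by $(p-q)/2$ on
$\rH^{p,q}$ \cite[\S 4]{LL}. This operator is conjugate to the element $D$
with $Df_{\pm}=\pm f_{\pm}$ and $D(L^{\perp})=0$. Hence the largest
eigenvalue of $D$ on $\rH^{4m-2k}(K)$ is $k$, with multiplicity
$h^{2k,0}=1$. The class $f_+^k(\sigma\os)^{m-k}$ spans this eigenspace,
because it pairs nontrivially with $f_-^k$ by the Fujiki relation. The other
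eigenspaces are orthogonal to $f_-^k$.

Now $\mu^{-D}Z_*$ is a real ring automorphism acting trivially on $\rH^2(K)$.
It commutes with the Lefschetz operators and their duals, so it commutes with
$D$ and preserves the Hodge metric. It also fixes $f_+^k(\sigma\os)^{m-k}$.
The formula follows.
\end{proof}

\begin{defi}
A projective symplectic manifold is {\em K3-decomposable} if it admits a
diagram \eqref{eqn:decomp} with all $S_i$ K3 surfaces.
\end{defi}

This property is preserved by products, by isogenies of abelian varieties,
and by rescaling the symplectic form. The following criterion lets us use more
than $n$ surfaces, as well as auxiliary abelian varieties.

\begin{prop} \label{prop:criterion}
Let $M$ be a projective symplectic manifold of dimension $2n$, let
$S_1,\ldots,S_r$ be projective K3 surfaces with symplectic forms, and let $B$
be a K3-decomposable symplectic abelian variety. If
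$$M\times S_1\times\cdots\times S_r\times B$$
contains a Lagrangian subvariety $\Gamma$ dominating $M$, then $M$ is
K3-decomposable.
\end{prop}
\begin{proof}
Fix a decomposition of $B$. Both of its morphisms are \'etale over a dense
open subset of $B$. After a translation of $B$, the image of $\Gamma$ meets
this subset. Taking a component of the fiber product, we replace $B$ by a
product of K3 surfaces. So assume that $B$ is a point and
$\dim\Gamma=n+r$.

Suppose $r>n$. At a general point, $T\Gamma\ra TM$ is surjective with nonzero
kernel. After renumbering, the kernel has nonzero image in $TS_r$. The
subspace $T\Gamma\cap TS_r$ is isotropic, so has dimension at most one.
Choose a line $\ell\subset TS_r$ that neither contains the image of the
kernel nor lies in $T\Gamma$. Choose a curve $C\subset S_r$ passing smoothly
through our point with tangent $\ell$. Near this point, the preimage of $C$
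in $\Gamma$ is a smooth divisor which submerses onto $M$ and immerses into
$M\times S_1\times\cdots\times S_{r-1}$. Its image is Lagrangian, because
two-forms vanish on $C$.

By induction we reach $r=n$. Then $\Gamma\ra M$ is generically finite, and
the pullback of $\sigma$ is a sum of forms from the $S_i$. Since
$\sigma^n\neq0$, the map $\Gamma\ra\prod S_i$ is generically finite too.
It remains to resolve the singularities of $\Gamma$.
\end{proof}

\section{Generalized Kummer varieties and complex tori}
\label{sect:kummer}

Put $\Lambda=U^{\oplus4}$ and write $a^2=\left(a,a\right)$. A {\em period} is
a vector $\sigma\in\Lambda\otimes\bC$ with $\sigma^2=0$ and
$\left(\sigma,\os\right)>0$. Let $A$ be an abelian surface, and identify its
even cohomology, with the Mukai pairing, with $\Lambda$. Put
$J=A\times\widehat{A}$.

We summarize results of Yoshioka and Minamide--Yanagida--Yoshioka
\cite{Yosh01,Yosh16,MYY}. Let $a$ be a primitive algebraic class with
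$a^2>0$, and $\tau$ a generic Bridgeland stability condition.
\begin{itemize}
\item The moduli space $M_{\tau}(a)$ is smooth and projective, of dimension
$a^2+2$. Its Albanese map is given by the determinants of an object and of
its Fourier--Mukai transform, so is additive in extensions.
\item Let $K_{\tau}(a)$ be an Albanese fiber. Translations and twists give an
\'etale cover $K_{\tau}(a)\times J\ra M_{\tau}(a)$.
\item $K_{\tau}(a)$ is a point if $a^2=2$, a K3 surface if $a^2=4$, and of
Kummer type if $a^2\ge6$.
\item The Mukai homomorphism $\theta_a:a^{\perp}\ra\rH^2(M_{\tau}(a))$
induces a Hodge isometry onto $\rH^2(K_{\tau}(a),\bZ)$ if $a^2\ge6$. If
$a^2=4$, it induces an embedding of Hodge structures that doubles the form.
\end{itemize}

Every manifold $X$ of Kummer type has an embedding
$\rH^2(X,\bZ)\subset\Lambda$ onto the orthogonal complement of a primitive
vector $v$ with $v^2=\dim X+2$. It is canonical up to isometries of
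$\Lambda$, is compatible with parallel transport, and inverts $\theta_v$ for
moduli spaces \cite[\S 4]{Wie}. If $\sigma$ spans $\rH^{2,0}(X)$, we say that
$X$ has {\em Mukai data} $(v,\sigma)$. Every orientation-preserving isometry
of $v^{\perp}$ of determinant one that acts trivially on the discriminant
group is a monodromy operator \cite{MarkKum}.

The torus $J$ deforms along with the period; we follow the spinor description
of \cite{MarkKum}. The space
$$V=\rH_1(J,\bQ)=\rH_1(A,\bQ)\oplus\rH^1(A,\bQ)$$
acts on $\rH^*(A,\bQ)$ by contraction and wedge product, making
$\Lambda\otimes\bQ$ a half-spin representation. The Chern character of the
$J$-orbit of an object of class $a$ is obtained by exponentiating this action.
So for $\alpha\in a^{\perp}$, the restriction of $\theta_a(\alpha)$ to the
orbit is, up to a universal sign, the alternating form
\begin{equation} \label{eqn:spin}
\vartheta_a(\alpha)(x,y)=\left(\alpha,xya\right)=\pm\left(x\alpha,ya\right),
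\qquad x,y\in V.
\end{equation}
We use this formula for all rational $a$ with $a^2>0$.

A period $\sigma$ is a pure spinor. Its annihilator in $V\otimes\bC$ is
four-dimensional and transverse to its conjugate, so it is the
antiholomorphic tangent space of a complex structure $J_{\sigma}$ on the real
torus $J$. The map $y\mapsto ya$ is an isomorphism onto the odd cohomology.
Thus when $a\perp\sigma$, the kernel of $\vartheta_a(\sigma)$ is exactly this
annihilator, i.e., $\vartheta_a(\sigma)$ is a holomorphic symplectic form on
$J_{\sigma}$.

\section{The case of abelian fourfolds}

\begin{prop} \label{prop:torus}
Let $N\subset\Lambda$ have signature $(2,1)$, let $\sigma\perp N$ be a
period, and let $a\in N$ satisfy $a^2>0$. Then
$(J_{\sigma},\vartheta_a(\sigma))$ is a K3-decomposable abelian variety.
\end{prop}

The link with K3 surfaces is O'Grady's sixfold. Put $u=(1,0,-1)$. The
Albanese fiber of the moduli space of sheaves of class $2u$ is a singular
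symplectic sixfold. Its second cohomology is $u^{\perp}$ \cite{PR}, and its
singular locus $J/\pm1$ parametrizes sums of opposite translates of a sheaf
of class $u$. We need the following facts:
\begin{itemize}
\item Every period in $u^{\perp}$ is realized by a locally trivial
deformation $\oK$ \cite{BL}. It has a symplectic resolution $\tK$ with
$b_2(\tK)=8$, whose exceptional divisor is generically a $\bP^1$-bundle over
the singular locus.
\item If $\oK$ is projective, then it has a rational double cover birational
to a smooth projective moduli space of sheaves on a K3 surface $S$. The cover
is due to Mongardi--Rapagnetta--Sacc\`a \cite{MRS}, and was extended to
locally trivial deformations by Floccari--Fu \cite{FFWeil}.
\item Such a moduli space has a correspondence with $S^3$ that is generically
finite over both and matches the symplectic forms \cite{OG,VoiK3,SYZ}.
\end{itemize}

\begin{proof}
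An element of the rational Clifford group of $V$ takes $a$ to a multiple of
$u$ and scales the Mukai pairing by a positive number. Indeed, $\Spin(V)$
takes $a$ to $(1,0,-a^2/2)$, and $\mathrm{GL}(\rH^1(A,\bQ))$ rescales the last
coordinate. By \eqref{eqn:spin}, this changes $J_{\sigma}$ by an isogeny and
the symplectic form by a scalar. So we may assume $a=u$.

Let $\oK$ have period $\sigma$. It is projective, as $N\cap u^{\perp}$
contains a class of positive square. Its singular locus is the quotient by
$\pm1$ of a deformation of $J$ on which $2\vartheta_u(\sigma)$ has type
$(2,0)$. This deformation must be $J_{\sigma}$, which is therefore
projective. The exceptional divisor gives a Lagrangian correspondence $P$
from $J_{\sigma}$ to $\tK$, and $R=P_*[\pt]$ is the nonzero class of a
ruling.

The last two facts give a Lagrangian subvariety
$\Gamma\subset\tK\times S^3$, generically finite over both factors. Then
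$\Gamma_*$ is nonzero on the class of a general complete intersection curve.
The lattice $\NS(\tK)$ is indefinite of rank at least three, so finite-index
subgroups of its orthogonal group act irreducibly. Thus the images of $R$
under monodromy operators fixing $\sigma$ span all curve classes. By
Lemma~\ref{lemm:graph}, there is a Lagrangian correspondence $Z$ with
$(\Gamma\circ Z\circ P)_*[\pt]\neq0$. By Lemma~\ref{lemm:compose}, some
Lagrangian subvariety of $J_{\sigma}\times S^3$ dominates $J_{\sigma}$. Apply
Proposition~\ref{prop:criterion}.
\end{proof}

\section{Analysis of extremal contractions}
\label{sect:contract}

Let $\cH\subset\Lambda$ be a primitive anisotropic sublattice of signature
$(1,1)$, and put $W=\cH^{\perp}$. Consider a relation
$$z=a_1+\cdots+a_s,\qquad s\ge2,$$
among primitive vectors in one component of the positive cone of $\cH$.
Define $m$ and $k$ by
$$2m=z^2-2,\qquad k=\sum_{i<j}\left(a_i,a_j\right)-s+1.$$

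\begin{theo} \label{theo:center}
For each period $\sigma\in W\otimes\bC$ there are a manifold $K$ of Kummer
type with Mukai data $(z,\sigma)$, a symplectic manifold
$$Y=K_1\times\cdots\times K_s\times B$$
of dimension $2(m-k)$, and a Lagrangian correspondence $P$ from $K$ to $Y$,
with the following properties.
\begin{enumerate}
\item $K_i$ is a point if $a_i^2=2$, a K3 surface if $a_i^2=4$, and otherwise
of Kummer type with Mukai data $(a_i,\sigma)$. The factor $B$ is a complex
torus of dimension $4s-4$.
\item Any one of the manifolds of Kummer type among $K,K_1,\ldots,K_s$ may be
prescribed in advance, with its embedding $\rH^2\subset\Lambda$ up to sign.
\item If $\sigma$ is orthogonal to a lattice $N\supset\cH$ of signature
$(2,1)$, then $K$ and $Y$ are projective and $B$ is K3-decomposable.
\item Let $f\in z^{\perp}\otimes\bC$ be isotropic, orthogonal to $\sigma$ and
$\os$, and not in $W\otimes\bC$. Then
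$$\int_K P^*[\pt]\,f^k\neq0,\qquad
P_*\bigl(f^{m-j}(\sigma\os)^j\bigr)\neq0\quad\text{for }0\le j\le m-k.$$
\end{enumerate}
\end{theo}

The proof occupies this section. We first construct $P$ at one period, as a
Jordan--H\"older stratum in the sense of Bayer--Macr\`i \cite[\S 14]{BMMMP}.

\subsection*{The exceptional locus in a moduli space}
Let $A$ be a product of two non-isogenous elliptic curves. Its algebraic
Mukai lattice $U^{\oplus2}$ contains every even lattice of rank two
primitively, and primitive embeddings of these into $\Lambda$ are unique up
to isometry \cite{Nik}. So we may identify the even cohomology of $A$ with
$\Lambda$ in such a way that $\cH$ is algebraic. We also see that
$W\supset U$.

Choose a general stability condition $\tau_0$ on the wall where the classes
of $\cH$ are aligned. The stable factors of $\tau_0$-semistable objects of
class $z$ then have classes in $\cH$. Let $\tau$ be generic and close to
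$\tau_0$. For $a=z,a_1,\ldots,a_s$, the general member of $M_{\tau}(a)$ is
$\tau_0$-stable, since walls of codimension zero on an abelian surface
require an isotropic class in $\cH$ \cite{Yosh16}.

Put $K=K_{\tau}(z)$ and $K_i=K_{\tau}(a_i)$, over compatible points of the
Albanese varieties. Let $B\subset J^s$ be the identity component of the
subgroup preserving the sum of the Albanese maps. Then $Y=\prod K_i\times B$
parametrizes tuples $(E_1,\ldots,E_s)$, and has dimension $2(m-k)$. For a
general tuple, the $E_i$ are $\tau_0$-stable and pairwise non-isomorphic.
Thus for $i\neq j$ only $\mathrm{Ext}^1(E_j,E_i)$ is nonzero, and it has
dimension $\left(a_i,a_j\right)$.

Order the $a_i$ by increasing $\tau$-phase, and form general successive
extensions
$$0\ra F_{j-1}\ra F_j\ra E_j\ra0,\qquad F_1=E_1.$$
Since $\mathrm{Ext}^2$ vanishes, each induced extension of $E_j$ by $E_{j-1}$
is nonsplit. Hence the $F_j$ have only scalar endomorphisms, and they are the
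only nonzero subobjects of $F_s$ of the same $\tau_0$-phase. The $a_i$ are
not all proportional, because $z$ is primitive. So for $j<s$ the $\tau$-phase
of $F_j$ is less than that of $F_s$, and $F_s$ is $\tau$-stable. These
objects form an irreducible $k$-dimensional family in $K$.

Let $P\subset K\times Y$ be the closure of the locus of pairs $(F_s,(E_i))$.
It has dimension $2m-k=\frac12\dim(K\times Y)$. For $\alpha\in W$, write
$\alpha_Y\in\rH^2(Y)$ for the pullback of $\sum\theta_{a_i}(\alpha)$.
Additivity of the Chern character gives
\begin{equation} \label{eqn:additive}
\theta_z(\alpha)=\alpha_Y
\end{equation}
on a dense open subset of $P$. In particular, $P$ is isotropic.

The same additivity holds after we let $J$ act diagonally. On $K\times J$ the
class $\theta_z(\alpha)$ has no component in $\rH^1\otimes\rH^1$, as $K$ is
simply connected. It follows that $B$ and the diagonal $J\subset J^s$ are
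orthogonal for $\sum\vartheta_{a_i}(\alpha)$, for all $\alpha\in W$.
Therefore, for every period $\sigma\in W\otimes\bC$, the real torus $B$
underlies a symplectic subtorus $B_{\sigma}\subset J_{\sigma}^s$, and there
is a symplectic isogeny
\begin{equation} \label{eqn:isogeny}
B_{\sigma}\times(J_{\sigma},\vartheta_z(\sigma))\longrightarrow
\prod_{i=1}^s(J_{\sigma},\vartheta_{a_i}(\sigma)).
\end{equation}
Thus $Y$ is symplectic and $P$ is Lagrangian.

Both $K$ and $Y$ map to the good moduli space of $\tau_0$-semistable objects
\cite{AHH}, the latter by direct sum, and the maps agree on $P$. Let
$\phi:K\ra\oK$ be the Stein factorization of the first. It is a projective
birational contraction \cite{BMProj,MYY}. The general fiber of $P\ra Y$ is
irreducible, so the second map lifts to $\psi:Y\ra\oK$. This is generically
finite onto its image.

For algebraic $\alpha\in W$, a power of the determinant line bundle descends
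to the good moduli space, since $\alpha$ is orthogonal to all stable factors.
So the curves contracted by $\phi$ span the line orthogonal to $W$, and
$\rH^2(\oK,\bQ)=W\otimes\bQ$. Moreover $\psi^*\alpha=\alpha_Y$. This follows
from descent for algebraic classes. For transcendental classes it follows
from \eqref{eqn:additive}, since a morphism from the transcendental Hodge
structure of $A$ to a space of divisor classes is zero.

\subsection*{Local deformations}
Let $\Omega$ be the period domain of $W$. It is connected, as $W$ has
signature $(3,3)$. By \cite[\S 4]{BL}, local vector fields on $\oK$ lift to
$K$, and the locally trivial deformations of $\oK$ induce deformations of $K$
whose periods fill an open subset of $\Omega$.

\begin{lemm} \label{lemm:local}
The manifold $Y$ and the subvariety $P$ extend over these deformations, and
$\alpha\mapsto\alpha_Y$ remains a morphism of Hodge structures.
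\end{lemm}
\begin{proof}
We claim that each local vector field $\xi$ on $\oK$ lifts to $Y$. The map
$\phi$ is semismall \cite[2.11]{Kal}, and $\psi(Y)$ has codimension $2k$.
Hence $\psi(Y)$ is a component of the locus where the fibers of $\phi$ have
dimension at least $k$, and $P$ is a component of $K\times_{\oK}Y$. Thus
$\xi$ is tangent to $\psi(Y)$. It lifts to a vector field $\xi_Y$ wherever
$\psi$ is \'etale over the smooth locus of its image, and there
$(\xi_K,\xi_Y)$ is tangent to $P$.

As $P$ is isotropic, the contractions of $\xi_K$ and $\xi_Y$ with the
symplectic forms have the same pullback to a resolution of $P$. The first is
holomorphic. The resolution is proper and surjective over $Y$, so the second
extends holomorphically as well. Since $Y$ is symplectic, $\xi_Y$ extends,
which proves the claim.

A small locally trivial deformation is glued from local automorphisms
obtained by integrating time-dependent vector fields. These lift uniquely to
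$K$ and $Y$. By uniqueness, the lifts depend holomorphically on parameters and
satisfy the cocycle condition. They preserve $P$. This deforms $Y$, $\psi$,
and $P$. The last assertion holds because $\alpha_Y=\psi^*\alpha$.
\end{proof}

Small deformations of $Y$ are products of deformations of its factors, since
the $K_i$ have no vector fields and no one-forms. By the lemma, at the period
$\sigma$ these factors are manifolds with periods $\theta_{a_i}(\sigma)$ and
the torus $B_{\sigma}$.

\begin{lemm} \label{lemm:nonzero}
The class $[P]$ satisfies property (4), for every period
$\sigma\in W\otimes\bC$.
\end{lemm}
\begin{proof}
Write $f=e+\lambda$, with $e\in W\otimes\bC$ and $\lambda\neq0$ on the line
$(\cH\cap z^{\perp})\otimes\bC$. Note that $e^2=-\lambda^2\neq0$. A general
fiber $F$ of $P\ra Y$ is contracted by $\phi$, so $W$ restricts to zero on
it. Since $F$ has positive degree, we obtain
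$\int_Ff^k=\int_F\lambda^k\neq0$. This is the first assertion.

Put $c=m-k-j$ and $s_i=P_*(\lambda^{k+i})\in\rH^{2i}(Y)$, so that
$s_0\neq0$. The projection formula gives
\begin{equation} \label{eqn:segre}
P_*\bigl(f^{m-j}(\sigma\os)^j\bigr)=
\sum_{i=0}^c\binom{k+c}{k+i}s_i\,e_Y^{c-i}(\sigma_Y\os_Y)^j.
\end{equation}
Each deformation in Lemma~\ref{lemm:local} defines a derivation of
$\rH^*(Y,\bC)$, acting by $p-q$ on classes of type $(p,q)$. These derivations
kill the $s_i$, which stay of type $(i,i)$. They preserve $W\otimes\bC$, and
there they generate the simple Lie algebra $\mathfrak{so}(W\otimes\bC)$.
Hence every element of $\SO(W\otimes\bC)$ extends to a ring automorphism
fixing the $s_i$ and the point class. In particular,
\begin{equation} \label{eqn:fujiki}
\int_Y\alpha_Y^{2(m-k)}=C\left(\alpha,\alpha\right)^{m-k},
\qquad\alpha\in W\otimes\bC,
\end{equation}
where $C\neq0$ because $Y$ is symplectic.

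Write $e=e'+e''$ with $e',e''$ isotropic and orthogonal to $\sigma,\os$.
Suppose \eqref{eqn:segre} vanishes. Then it vanishes with $e$ replaced by
$te'+t^{-1}e''$, for all $t\neq0$. The coefficient of $t^c$ gives
$(e'_Y)^c(\sigma_Y\os_Y)^j=0$. But \eqref{eqn:fujiki} shows that this class
pairs nontrivially with $(e''_Y)^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:center}]
For each point of $\Omega$, choose marked deformations of $K$ and the $K_i$
with the corresponding periods, using the surjectivity of the period map
\cite[8.1]{Huy}. Take $B=B_{\sigma}$. Call a class on the resulting product
$K\times Y$ {\em admissible} if it is the image of $[P]$ under isomorphisms
of the cohomology rings of the factors that respect the markings. Admissible
classes satisfy (4), by Lemma~\ref{lemm:nonzero}.

Let $\Omega'\subset\Omega$ be the set where some admissible class is a
Lagrangian correspondence. By Lemmas~\ref{lemm:compose} and \ref{lemm:graph},
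it does not depend on the choices of marked manifolds. By
Lemma~\ref{lemm:local}, it has nonempty interior. Take a point in the closure
of this interior, and consider the product of the Kuranishi families over a
small ball in $\Omega$ around it. The relative cycle space has countably many
components, each proper over the ball \cite{Fuj}. So the Lagrangian
subvarieties $Z$ of a very general fiber deform to effective cycles in every
fiber. The condition $[Z]\cdot(\sigma-\sigma_Y)=0$ is linear in $\sigma$ and
holds at a very general point, so these cycles remain Lagrangian. We may
choose the very general fiber over $\Omega'$, so the ball lies in $\Omega'$.
Since $\Omega$ is connected, $\Omega'=\Omega$. This proves (1) and (4).

For (2), let $X$ have Mukai data $(a,\sigma)$, where $a$ is one of
$z,a_1,\ldots,a_s$. A parallel transport from $K_{\tau}(a)$ to $X$ gives an
isometry of $a^{\perp}$ that extends to $\Lambda$. After changing the sign of
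the embedding of $\rH^2(X)$ if necessary, the extension fixes $a$. Now change
the identification of the cohomology of $A$ with $\Lambda$ by reflections in
vectors of square $\pm2$ in $U\subset W$. These fix $\cH$, and they allow us
to make our isometry orientation-preserving of determinant one. It is then a
monodromy operator, so $X$ is a marked deformation of $K_{\tau}(a)$ and may
be chosen above.

For (3), the lattice $N\cap W$ is spanned by a class of positive square, so
$K$ and the $K_i$ are projective by Huybrechts' criterion \cite{Huy}. The
fourfolds in \eqref{eqn:isogeny} are K3-decomposable abelian varieties by
Proposition~\ref{prop:torus}. Apply Proposition~\ref{prop:criterion} to the
graph of \eqref{eqn:isogeny}, with $M=B_{\sigma}$.
\end{proof}

\section{Short vectors in ternary lattices}

\begin{prop} \label{prop:short}
Let $N$ be an even lattice of signature $(2,1)$, with cyclic discriminant
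group of order $d$ not divisible by four. Let $v\in N$ be primitive with
$v^2=2n+2$. Then there are $u,w_1,w_2\in N$ of squares $2,4,4$ and positive
integers $a,b,c$ with
$$z:=v+cu=aw_1+bw_2,$$
such that
\begin{enumerate}
\item $z$ is primitive, $\left(v,u\right)>0$, and $\left(w_1,w_2\right)>0$;
\item $\left<v,u\right>$, $\left<w_1,w_2\right>$, and $N\cap z^{\perp}$ are
anisotropic of signature $(1,1)$;
\item $2n+4c\le6(a+b)-4$.
\end{enumerate}
\end{prop}

Put $G=\Spin(N\otimes\bQ)$ and $N_p=N\otimes\bZ_p$. Write $G(\bZ)$ and
$G(\bZ_p)$ for the stabilizers of $N$ and $N_p$. We use two density
statements.
\begin{itemize}
\item If $G'\subset G$ is Zariski open with complement of codimension at
least two, then $G'(\bQ)$ is dense in the finite adelic points of $G'$. For
$G'=G$ this is strong approximation. The general case, for spin groups of
indefinite forms, is a theorem of Cao--Huang \cite{CH}.
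\item If $\Gamma\subset G(\bZ)$ has finite index and $w^2>0$, then the closure
of $\bR_{>0}\Gamma w$ contains every real isotropic vector. Indeed, iterates
of $w$ under a hyperbolic element tend to the attracting eigenline, with sign
determined by the pairing of $w$ with the repelling one. The pairs of such
eigenlines are dense, since $\Gamma$ is a lattice in $G(\bR)$.
\end{itemize}

\begin{lemm} \label{lemm:localspan}
There are $u,w\in N$ of squares $2$ and $4$ such that, for every prime $p$,
\begin{enumerate}
\item[(i)] the line spanned by $u$ in $N/pN$ is not $G(\bZ_p)$-invariant;
\item[(ii)] $u$ and the $G(\bZ_p)$-orbit of $w$ span $N/pN$.
\end{enumerate}
\end{lemm}
\begin{proof}
An even lattice of odd rank has even discriminant, so $d/2$ is odd. If
$p\nmid d/2$, then $N_p$ is, up to a unit, the lattice of traceless
$2\times2$ matrices with the determinant form, and
$G(\bZ_p)=\mathrm{SL}_2(\bZ_p)$. If $p\mid d/2$, then $N_p=Q\oplus\bZ_pe$
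with $Q$ unimodular of rank two and $p\mid e^2$. In either case $N_p$
represents $2$ and $4$. By \cite[1.13.3]{Nik}, $N$ is unique in its genus, so
it represents $2$ and $4$ with any prescribed local types. Choose $u$ outside
the radical of the bilinear form modulo two.

For odd $p\nmid d$, the representation $N/pN$ is irreducible. For $p=2$, the
orbit of $w$ consists of the three nonzero nilpotent matrices, which form a
basis, and the radical is the only invariant line.

Suppose $p\mid d/2$. For $y\in Q$ of unit square, the product of the
reflections in $y$ and $y+e$ has trivial spinor norm. Modulo $p$ it is
$$x\mapsto x-\frac{2\left(x,y\right)}{y^2}\,e.$$
This gives (i), and shows that $e$ lies in the span of the orbit of $w$. It
remains to span $Q/pQ$. If $u$ and $w$ have proportional images there, then
$2$ is a square modulo $p$, so $p\ge7$. The square of a generator of the
cyclic group $\SO(Q/pQ)$ then moves the line of $w$, and it lifts to
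$G(\bZ_p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
It suffices to treat one vector in the orbit $G(\bZ)v$. Let $\Sigma$ be the
set of primes dividing $6dv^2$. For $p\notin\Sigma$, the group $G(\bZ_p)$ is
transitive on the vectors of any given unit square. Write $s_u$ for the
reflection in $u$.

We first choose $w_1,w_2\in G(\bZ)w$. By (ii), congruence conditions ensure
that $u,w_1,w_2$ form a basis of $N_p$ for $p\in\Sigma$. Subject to these,
choose $w_1$ with $t:=\left(w_1,u\right)\ge4$. For primes $p\notin\Sigma$
dividing $t^2-8$, require also that $\left(w_2,u\right)\equiv0\pmod p$. The
vectors $w_1$ and $s_uw_1$ have positive square and are not proportional, so
some real isotropic vector pairs positively with the first and negatively
with the second. We may therefore arrange that
\begin{equation} \label{eqn:signs}
\left(w_1,w_2\right)\ge6,\qquad\left(w_1,s_uw_2\right)\le-6.
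\end{equation}
Put $N'=\left<u,w_1,w_2\right>$. For $p\notin\Sigma$, one of
$\left<u,w_1\right>$ and $\left<u,w_2\right>$ is unimodular at $p$.

For each $p$, there is $\gamma\in G(\bZ_p)$ such that
\begin{equation} \label{eqn:localcond}
\gamma v\in N'_p,\quad\text{and $\gamma v$, $u$ are independent in $N/pN$.}
\end{equation}
For $p\in\Sigma$ this follows from (i). For $p\notin\Sigma$, the conic
$x^2=v^2$ in the unimodular plane above has at least $p-1\ge4$ points modulo
$p$. At most two are multiples of $u$, and we lift one of the others.

We impose one more condition for each of the two planes
$$\Pi_1=\left<w_1,w_2\right>,\qquad\Pi_2=\left<w_1,s_uw_2\right>.$$
Let $\pi_i:N'\ra\Pi_i$ be the projection along $u$. Choose distinct primes
$p_i\ge7$ outside $\Sigma$, not dividing $t[N:N']$, at which $\Pi_i$ is
unimodular and split. We require that
\begin{equation} \label{eqn:valuation}
\mathrm{ord}_{p_i}\bigl((\pi_i\gamma v)^2\bigr)=1.
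\end{equation}
To see that this is possible, note that one isotropic line in $\Pi_i$ modulo
$p_i$ is not orthogonal to $u$. Choose a nonzero $y$ on it for which
$\left(y,u\right)^2+2v^2$ is a nonzero square, and lift it so that
$y^2=2p_i$. Then $(y-xu)^2=v^2$ has a solution $x\in\bZ_{p_i}$, and
$\gamma v=y-xu$ satisfies both \eqref{eqn:localcond} and
\eqref{eqn:valuation}.

Apply the theorem of Cao--Huang to the complement of the locus where
$\gamma v$ is proportional to $u$, which has codimension two. We obtain
$v_0\in G(\bZ)v$ satisfying \eqref{eqn:valuation}, and satisfying
\eqref{eqn:localcond} at all primes. Write
$$v_0=a_0w_1+bw_2-c_0u.$$
Nonempty Zariski open subsets of $G$ are $p$-adically dense, so we may assume
that $b\neq0$ and that $v_0$ is not orthogonal to $\Pi=\left<w_1,u\right>$.

The plane $\Pi$ is indefinite and anisotropic, as $t^2-8$ is not a square.
It contains the real isotropic vector
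$$f=w_1-\kappa u,\qquad\kappa=\tfrac12\bigl(t-\sqrt{t^2-8}\bigr)\in(0,1),
\qquad\left(f,u\right)>0.$$
Take $h\in G(\bZ)$ that fixes $\Pi^{\perp}$, expands $f$ by a factor $\mu>1$,
and is congruent to the identity modulo $b[N:N']p_1^2p_2^2$. Then
$$v_r:=h^rv_0=a_rw_1+bw_2-c_ru$$
lies in $N'$ and satisfies \eqref{eqn:valuation}. It is independent of $u$
modulo every prime: this is clear for $p\nmid b[N:N']$, and otherwise
$v_r\equiv v_0$. Furthermore, $\mu^{-r}v_r$ tends to a nonzero multiple of
$f$, since $f$ is irrational and the projection of $v_0$ to $\Pi$ is rational
and nonzero.

Changing the signs of both $w_1$ and $u$ if necessary, we make this multiple
positive. By \eqref{eqn:signs}, we may replace $w_2$ by one of
$\pm w_2,\pm s_uw_2$ so that $b>0$ and $\left(w_1,w_2\right)\ge6$. This
changes $c_r$ by a constant. Now $a_r\ra\infty$, $c_r/a_r\ra\kappa$, and
$\left(v_r,u\right)\ra\infty$. For large $r$, we get $a_r,c_r>0$ and
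inequality (3), and neither $\left(v_r,u\right)^2-2v^2$ nor
$\left(w_1,w_2\right)^2-16$ is a square. The vector $z=v_r+c_ru$ is
primitive. By \eqref{eqn:valuation}, $dz^2$ is not a square, so
$N\cap z^{\perp}$ is anisotropic.
\end{proof}

\section{Monodromy and comparison of the two centers}

We prove Theorem~\ref{theo:main}. Let $X$ have Mukai data $(v,\sigma)$. Let
$T\subset\rH^2(X,\bZ)$ be the orthogonal complement of the given lattice, and
$N=T^{\perp}\subset\Lambda$. Then $N$ has signature $(2,1)$, contains $v$,
and is orthogonal to $\sigma$. As $\Lambda$ is unimodular, $N$ and $T$ have
the same discriminant group. Proposition~\ref{prop:short} gives
$$z=v+\underbrace{u+\cdots+u}_{c}
=\underbrace{w_1+\cdots+w_1}_{a}+\underbrace{w_2+\cdots+w_2}_{b}.$$

Apply Theorem~\ref{theo:center} to the first sum, in the saturation of
$\left<v,u\right>$, prescribing $K_1=X$. We obtain a variety $K$ of dimension
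$2m$ with Mukai data $(z,\sigma)$, and a Lagrangian correspondence $P_1$ from
$K$ to
$$Y_1=X\times B_1,\qquad\dim Y_1=2n+4c.$$
Apply it again to the second sum, now prescribing $K$. We obtain a Lagrangian
correspondence $P_2$ from $K$ to
$$Y_2=S_1\times\cdots\times S_{a+b}\times B_2,\qquad\dim Y_2=6(a+b)-4.$$
The $S_i$ are projective K3 surfaces, and $B_1$ and $B_2$ are K3-decomposable
abelian varieties.

The lattice $L=N\cap z^{\perp}\subset\NS(K)$ is anisotropic of signature
$(1,1)$. Its isotropic vectors $f_{\pm}$ are irrational, so they are not
orthogonal to any nonzero vector of $L$. Each of the two planes meets $L$
nontrivially, so part (4) of Theorem~\ref{theo:center} applies to $f_{\pm}$
for both correspondences. Put $j=n+2c$ and $k=m-j$. With $Z$ as in
Proposition~\ref{prop:limit},
$$\lim_{r\ra\infty}\mu^{-kr}P_{2*}Z_*^rP_1^*[\pt]=
C_k\Bigl(\int_KP_1^*[\pt]\,f_-^k\Bigr)\,
P_{2*}\bigl(f_+^{m-j}(\sigma\os)^j\bigr).$$
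The integral is nonzero. The last factor is nonzero because
$2j\le\dim Y_2$.

Thus for large $r$, the Lagrangian correspondence $P_2\circ Z^r\circ P_1^t$
acts nontrivially on the class of a point of $Y_1$. One of its components
must dominate $Y_1$. This is a Lagrangian subvariety of
$$X\times S_1\times\cdots\times S_{a+b}\times(B_1\times B_2)$$
dominating $X$. By Proposition~\ref{prop:criterion}, $X$ is K3-decomposable.
\qed

\section{Examples and further remarks}
\label{sect:remarks}

\begin{exam}
Fix $n\ge2$ and distinct odd primes $p,q$ not dividing $n+1$. A maximal order
in the indefinite quaternion algebra of discriminant $pq$ is the even
Clifford algebra of an anisotropic even lattice $N$ of signature $(2,1)$ and
discriminant $2pq$. This lattice primitively represents $2n+2$ locally, hence
globally, and it embeds primitively in $\Lambda$. We obtain a
three-dimensional family of $2n$-folds satisfying Theorem~\ref{theo:main}.

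For a very general member, the algebraic part of $\Lambda$ is $N$, which has
no isotropic vector. A rational Lagrangian fibration would give such a
vector, and so would a description by twisted sheaves on an abelian surface.
\end{exam}

\begin{exam}
Consider a moduli space of polarized varieties $(X,h)$ of Kummer type with
$n$ even. Let $N_0$ be the saturation of $\left<v,h\right>$, with basis $y,v$
and discriminant $\delta$. Since $N_0^{\perp}\supset U$, for each $k>0$ there
is a primitive lattice $N=N_0+\bZ x\subset\Lambda$ with
$$\left(x,y\right)=1,\qquad\left(x,v\right)=0,\qquad x^2=-4k\delta.$$
Its Gram matrix has the coprime minors $\delta$ and $-4k\delta y^2-1$. So its
discriminant group is cyclic, of order $4k\delta^2+2n+2\equiv2\pmod4$.
Theorem~\ref{theo:main} therefore holds along infinitely many
Noether--Lefschetz divisors in every such moduli space.
\end{exam}

The hypothesis on the discriminant was used only in
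Proposition~\ref{prop:short}. Our method needs some such hypothesis, since
$N$ may have no vectors of square two or four. For Picard number one there is
a more serious obstacle: the algebraic part of $\Lambda$ is positive
definite, so $K$ has neither extremal contractions nor hyperbolic monodromy.

\begin{prob}
For $n\ge4$, does a very general polarized variety of Kummer type and large
degree contain a Lagrangian subvariety?
\end{prob}

\end{document}
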